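\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fa{\mathfrak a}
\newcommand\p{\mathfrak p}
\newcommand\ha{\widehat{\mathfrak h}}
\newcommand\na{\widehat{\mathfrak n}}
\newcommand\La{\widehat L}
\newcommand\Wa{\widehat W}
\newcommand\Wc{\widehat W_{\rm comm}}
\newcommand\Dap{\widehat\Delta^+}
\newcommand\rhat{\widehat\rho}
\newcommand\s{\sigma}
\newcommand\ov{\overline}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\M{\mathcal M}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}

\begin{document}
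\title{A short proof of the formula for the kernel\\ of the affine Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\s$ be an elliptic automorphism of a semisimple Lie algebra $\g$,
preserving a reductive subalgebra $\fa$ whose rank may be smaller than that
of $\g$. For a large class of such pairs, Kac, M\"oseneder Frajria and Papi
decomposed the kernel of the affine Dirac operator into irreducible
$\La(\fa,\s)$-modules. We give a short proof of their formula. One identity
among weights yields at once the highest weights, their multiplicities and
the highest weight vectors. The proof needs neither a Coxeter structure on
the folded Weyl group, nor a complete reducibility theorem, nor a Hermitian
form.
\end{abstract}

\section{Introduction}
Let $\s$ and $\mu$ be commuting automorphisms of a finite-dimensional complex
semisimple Lie algebra $\g$. Both are assumed elliptic, that is,
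diagonalizable with spectrum on the unit circle. Write $\g^{\ov0}$ for the
subalgebra fixed by $\s$, choose a Cartan subalgebra $\h_0^\mu$ of the
subalgebra fixed by both automorphisms, and let $\h_0$ be its centralizer in
$\g^{\ov0}$. Consider a $\s$-stable reductive subalgebra $\fa$, nondegenerate
for the Killing form, such that $\h_0^\mu$ is also a Cartan subalgebra of
$\fa^{\ov0}=\fa\cap\g^{\ov0}$. Put $\p=\fa^\perp$.

The Kac--Todorov Dirac operator $D$ acts on $X=L(\Lambda)\otimes F^\s(\p)$,
where $L(\Lambda)$ is an integrable irreducible highest weight module for the
twisted affinization $\La(\g,\s)$ and $F^\s(\p)$ is the twisted Clifford
module. Our purpose is to give a short proof of the following result of Kac,
M\"oseneder Frajria and Papi \cite[Theorem 1.1]{KMP2}.

\begin{theorem}\label{main}
If $\Lambda+\rhat_\s$ vanishes on $\h_0\cap\p$, then, as an
$\La(\fa,\s)$-module,
\begin{equation}\label{ker}
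\Ker D\cong 2^{\lfloor\frac{\rank\g^{\ov0}-\rank\fa^{\ov0}+1}{2}\rfloor}
\bigoplus_{w\in\Wa'}
V\bigl(\varphi_\fa^*(w(\Lambda+\rhat_\s))-\rhat_{\fa\,\s}\bigr).
\end{equation}
Otherwise $\Ker D=0$.
\end{theorem}

Here $V(\nu)$ is the irreducible module of highest weight $\nu$. The weights
$\rhat_\s,\rhat_{\fa\,\s}$ and the map $\varphi_\fa$ are defined in
Section~\ref{setup}, and $\Wa'$ in \eqref{Wprime}. The last assertion of the
theorem is a small addition which comes with the proof.

Formulas of this kind begin with Parthasarathy's decomposition of the spin
module of an equal rank symmetric pair \cite{P}. With the cubic Dirac
operator, Kostant \cite{Ko2} extended it to all equal rank pairs and all
finite-dimensional coefficients. In unequal rank the spin module of a
symmetric pair is described in \cite[Lemma 9.3.2]{W}. The kernel with
coefficients was found by Huang, Kang and Pand\v zi\'c \cite{HKP} for
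symmetric pairs and by Mehdi and Zierau \cite{MZ} without the symmetry
assumption. The affine operator comes from \cite{KT}. Its kernel in equal
rank was computed by Landweber \cite{L} for $\s=1$ and in \cite{KMP1} for
general $\s$. Meinrenken \cite{M} treated equal rank subalgebras of
symmetrizable Kac--Moody algebras, and his formalism has recently been
extended to color Lie algebras \cite{SW}. For Theorem~\ref{main} itself we
know of no proof other than the original one.

That proof first shows that the elements of the Weyl group commuting with
$\mu$ form a Coxeter group, by means of Deodhar's criterion and the tables of
affine diagrams. An induction in the folded root system embeds the Weyl group
of $\La(\fa,\s)$ in it, and Dyer's theory of reflection subgroups describes
the coset representatives. The highest weights are then located by two
successive norm estimates in the larger module
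$L(\Lambda)\otimes F^\s(\g)$. A separate lemma gives their multiplicities,
and complete reducibility is invoked to recognize highest weight vectors.

We work in $X$ throughout. Given any weight of $X$, shift it by
$\rhat_{\fa\,\s}$, call the result $\xi$, and choose $w$ with $w^{-1}\xi$
dominant. Completing the square around $\xi$ expresses
$\|\Lambda+\rhat_\s\|^2-\|\xi\|^2$ as a sum of three nonnegative terms, see
\eqref{key}. When the sum is zero, the first term determines $\xi$, the
second the vector in $L(\Lambda)$, and the third the spinor. Dominance for
$\fa$ is automatic, since the spinor can only involve vectors from $\p$.
Moreover, an operator which would increase the norm of such a weight must
kill its weight space. This one remark shows that the space consists of
highest weight vectors, that $D$ kills it term by term, and that each of its
nonzero vectors generates an irreducible module.

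Several ideas are borrowed. Combining the formula for $D^2$ with a norm
inequality is Kostant's strategy \cite{Ko1,Ko2}; see also
\cite[Lemma 3.2.4]{Ku}. A similar completion of the square is used for
families of Dirac operators in \cite{FHT}. Termwise vanishing on extremal
vectors is familiar in finite dimension and equal rank, see for instance
\cite[\S3.1]{AA}. The Casimir induction in the final proof is modelled on
\cite[Chapters 9, 10]{Kac}. Lemma~\ref{fixed} is the regularity argument of
\cite[Corollary 4.3]{KMP2}, and Proposition~\ref{fold} is an affine form of a
theorem of Steinberg \cite{St}, obtained here by the usual reasoning with
chambers. All of these steps are proved below, and no result of \cite{KMP2}
is used. We quote only the construction of $X$ and $D$, the formula for
$D^2$, and standard facts on affine algebras.

The quoted material is stated in Sections~\ref{setup} and~\ref{affine}.
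Section~\ref{weyl} describes the index set of \eqref{ker}, and
Section~\ref{result} contains the identity and the proof of the theorem.

\section{Setup}\label{setup}
Let $(\cdot,\cdot)$ be a positive multiple of the Killing form, and let $2g$
be the eigenvalue of the corresponding Casimir operator on $\g$. The algebra
$\h_0$ is a $\mu$-stable Cartan subalgebra of $\g^{\ov0}$ with $\mu$-fixed
part $\h_0^\mu$. Taking the centralizer of $\h_0^\mu$ in each summand of
$\g^{\ov0}=\fa^{\ov0}\oplus(\p\cap\g^{\ov0})$ gives an orthogonal
decomposition
$$\h_0=\h_0^\mu\oplus\h_\p,\qquad \h_0^\mu=\h_0\cap\fa,\qquad
\h_\p=\h_0\cap\p.$$
Thus the multiplicity in \eqref{ker} is
$m=2^{\lfloor(\dim\h_\p+1)/2\rfloor}$.

For $U=\g,\fa,\p$, let $U^{\ov j}$ be the $e^{2\pi ij}$-eigenspace of $\s$
and put $L(U,\s)=\bigoplus_{j\in\R}t^j\otimes U^{\ov j}$, with the form
$(t^i\otimes x,t^j\otimes y)=\delta_{i,-j}(x,y)$. The affinizations are
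$$\La(\g,\s)=L(\g,\s)\oplus\C K\oplus\C d,\qquad
\La(\fa,\s)=L(\fa,\s)\oplus\bigoplus_s\C K_s\oplus\C d,$$
with the usual brackets and $d=t\frac{d}{dt}$. There is one central element
$K_s$ for each eigenvalue $2g_s$ of the Casimir operator of $\fa$ on $\fa$.
Set
$$\ha=\h_0\oplus\C K\oplus\C d,\quad
\ha^\mu=\h_0^\mu\oplus\C K\oplus\C d,\quad
\ha_\fa=\h_0^\mu\oplus\bigoplus_s\C K_s\oplus\C d.$$
The map $\varphi_\fa:\ha_\fa\to\ha^\mu$ is the identity on
$\h_0^\mu\oplus\C d$ and sends every $K_s$ to $K$. Let
$\Lambda_0,\Lambda_0^s,\delta$ be the coordinate functionals of $K,K_s,d$ in
these decompositions. The form on $\h_0^*$ is extended to $\ha^*$ so that
$\Lambda_0$ and $\delta$ are isotropic, orthogonal to $\h_0^*$, and satisfy
$(\Lambda_0,\delta)=1$. We write $\|\lambda\|^2=(\lambda,\lambda)$ and call
$\lambda(K)=(\lambda,\delta)$ the level of $\lambda$. Let $\mu$ act on
$\ha^*$ fixing $\Lambda_0$ and $\delta$. Its fixed space consists of the
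weights vanishing on $\h_\p$, and we identify it with $(\ha^\mu)^*$.

Fix a $\mu$-stable positive system $\Delta_0^+$ for $(\g^{\ov0},\h_0)$. The
set $\Dap$ of positive roots of $\La(\g,\s)$ consists of $\Delta_0^+$ and the
roots $\alpha$ with $\alpha(d)>0$. Let $\na$ be the sum of the positive root
spaces, and put $\na_\fa=\na\cap L(\fa,\s)$ and $\na_\p=\na\cap L(\p,\s)$.
The weights of $\na_\fa$ are the positive roots of $\La(\fa,\s)$; we regard
them as a subset $\Dap_\fa$ of $(\ha^\mu)^*$.

Let $2\rho_{\ov0}$ be the sum of $\Delta_0^+$. For $\ov j\ne\ov0$, let
$2\rho_{\ov j}$ be the sum of the $\h_0$-weights of $\g^{\ov j}$, counted
with multiplicity. Define $\rho_{\fa\ov j}$ in the same way from
$(\fa,\h_0^\mu)$, and set
$$\rhat=\rhat_\s=g\Lambda_0+\sum_{0\le j<\frac12}(1-2j)\rho_{\ov j},\qquad
\rhat_{\fa\,\s}=\sum_sg_s\Lambda_0^s+
\sum_{0\le j<\frac12}(1-2j)\rho_{\fa\ov j}.$$
Note that $\mu\rhat=\rhat$. Let $k\ge0$ be the level of $\Lambda$. Adding a
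constant to the action of $d$, we may assume that $\Lambda(d)$ is real.

The Clifford algebra of $L(\p,\s)$ has generators $\psi(z)$, linear in $z$,
with $\psi(y)\psi(z)+\psi(z)\psi(y)=(y,z)$. Choose a maximal isotropic
subspace $\h_\p^+$ of $\h_\p$. Then $F^\s(\p)$ is the quotient of the
Clifford algebra by the left ideal generated by
$\psi(\na_\p\oplus\h_\p^+)$. Up to a nonzero factor, which we ignore, $D$ is
the zero mode of the twisted field on $X$ attached to
\begin{equation}\label{field}
\sum_r{:}b_r\,\psi(b^r){:}\;-\;\frac16\sum_{r,s,u}([b_r,b_s],b_u)\,
{:}\psi(b^r)\psi(b^s)\psi(b^u){:}\,,
\end{equation}
where $\{b_r\},\{b^r\}$ are dual bases of $\p$ and the currents $b_r$ act on
$L(\Lambda)$ \cite[Lemma 4.5]{KMP1}. We write it out in modes in
Lemma~\ref{modes}. We take two facts from \cite{KMP1}; neither requires equal
rank.

\begin{enumerate}
\item[(D1)] The algebra $\La(\fa,\s)$ acts on $F^\s(\p)$, compatibly with its
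adjoint action on $L(\p,\s)$, and the class of $1$ has weight
$\varphi_\fa^*(\rhat)-\rhat_{\fa\,\s}$. It acts diagonally on $X$, each $K_s$
acting on $L(\Lambda)$ as $K$ \cite[Remark 3.1, Lemma 5.1]{KMP1}.
\end{enumerate}
For $\xi\in(\ha^\mu)^*$ of level $k+g$, denote by $X[\xi]$ the weight space
of $X$ of weight $\varphi_\fa^*(\xi)-\rhat_{\fa\,\s}$.
\begin{enumerate}
\item[(D2)] The operator $D$ commutes with $\La(\fa,\s)$. If $\{y_i\}$ is a
basis of weight vectors of $\na_\fa$, and $y^i\in L(\fa,\s)$ are the dual
vectors of opposite weights, then
\begin{equation}\label{square}
2D^2v=\bigl(\|\Lambda+\rhat\|^2-\|\xi\|^2\bigr)v-2\sum_iy^iy_iv,
\qquad v\in X[\xi].
\end{equation}
\end{enumerate}
Formula \eqref{square} is the expression of $D^2$ as a difference of Casimir
(Sugawara) operators \cite[Section 4]{KMP1}, with that of $\fa$ written out
as in \cite[\S2.5]{Kac}; compare \cite{M}. The sum is finite for each $v$.

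\section{Twisted affine Lie algebras}\label{affine}
Let $E\subset\ha^*$ be the real span of $\Lambda_0$, $\delta$ and the
$\h_0$-weights of $\g$. It contains $\rhat$, the roots and the weights of
$L(\Lambda)$. We call $\lambda\in E$ \emph{dominant}, \emph{strictly
dominant} or \emph{regular} if, for all $\alpha\in\Dap$, the number
$(\lambda,\alpha)$ is nonnegative, positive or nonzero, respectively. Let
$\Wa_\s$ be the Weyl group of $\La(\g,\s)$. We use the following standard
facts.

\begin{enumerate}
\item[(A1)] On the level zero part of $E$ the form is positive semidefinite,
with radical $\R\delta$. The group $\Wa_\s$ preserves the form, $\delta$, the
set of roots, and the weight multiplicities of $L(\Lambda)$.
\item[(A2)] An element of $E$ of positive level is $\Wa_\s$-conjugate to
exactly one dominant weight. If it is regular, its stabilizer is trivial.
\item[(A3)] The weights $\rhat$ and $\Lambda+\rhat$ are strictly dominant.
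For $w\in\Wa_\s$, the set $N(w)=\Dap\cap w(-\Dap)$ is finite, its elements
have multiplicity one, and their sum is $\rhat-w\rhat$.
\end{enumerate}

Indeed, if $\g$ is not a direct sum of two nonzero $\s$-stable ideals, then
$\La(\g,\s)$ is an affine Kac--Moody algebra \cite[Ch.~X, \S5]{H},
\cite[Ch.~8]{Kac}. (If $\s$ has infinite order, write
$\s=\eta e^{2\pi i\,{\rm ad}\,h}$ with $\eta$ a diagram automorphism and
$h\in\h_0$, and shift the exponents of $t$ by the eigenvalues of
${\rm ad}\,h$.) Moreover $2(\rhat,\alpha)=(\alpha,\alpha)$ for each simple
root $\alpha$ \cite[Lemma 5.3]{KMP1}. The three facts are then found in
\cite[Chapters 3, 5, 6]{Kac} and \cite[\S1.3]{Ku}. In general $\g$ is an
orthogonal sum of such ideals. The set of simple roots is the union of
theirs, $\Wa_\s$ is the product of their Weyl groups, $L(\Lambda)$ is a
tensor product, and the facts follow factor by factor.

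Let $E^\mu$ be the fixed space of $\mu$ in $E$. Since $\mu$ permutes the
finitely many $\h_0$-weights of $\g$, it has finite order on $E$. Restriction
to $\ha^\mu$ is averaging over the powers of $\mu$, so it is the orthogonal
projection $\res:E\to E^\mu$. For a root $\alpha$ we call $\res\alpha$ a
\emph{restricted root}. Since $(\res\alpha,\rhat)=(\alpha,\rhat)$, it is
nonzero and determines the sign of $\alpha$; we give it that sign. Hence
$\na$ is a sum of full $\ha^\mu$-weight spaces of
$L(\g,\s)=L(\fa,\s)\oplus L(\p,\s)$, and therefore
\begin{equation}\label{split}
\na=\na_\fa\oplus\na_\p .
\end{equation}
The zero weight space of $L(\p,\s)$ is $\h_\p$.

\section{Preparation on Weyl groups}\label{weyl}
The isometry $\mu$ permutes $\Dap$, so it normalizes $\Wa_\s$ and preserves
strict dominance. Let $\Wa(\mu)$ be its centralizer in $\Wa_\s$.

\begin{lemma}\label{fixed}
Let $\lambda\in E$ be strictly dominant and $w\in\Wa_\s$. Then
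$w\lambda\in E^\mu$ if and only if $\lambda\in E^\mu$ and $w\in\Wa(\mu)$.
\end{lemma}
\begin{proof}
If $\mu w\lambda=w\lambda$, then $u=w^{-1}\mu w\mu^{-1}\in\Wa_\s$ sends
$\mu\lambda$ to $\lambda$. Both weights are strictly dominant, so
$\mu\lambda=\lambda$ and $u=1$ by (A2). The converse is clear.
\end{proof}

This lemma suffices to compute the kernel in terms of $\Wa(\mu)$. In
\cite{KMP2} the answer is phrased with the group $\Wc$ generated by the
reflections of $E^\mu$ in the nonisotropic restrictions of simple roots. The
next proposition serves only to match the two descriptions.

\begin{prop}\label{fold}
Restriction to $E^\mu$ is an isomorphism $\Wa(\mu)\to\Wc$. This group
contains the reflection $s_\gamma$ in every nonisotropic restricted root
$\gamma$.
\end{prop}
\begin{proof}
The hyperplanes $\gamma^\perp$ form a locally finite arrangement in the
positive level half-space of $E^\mu$. The isotropic restricted roots are
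nonzero multiples of $\delta$, so the points off the arrangement are regular.
The strictly dominant ones, among them $\rhat$, form a chamber $C$. By (A2)
and Lemma~\ref{fixed}, every chamber is $wC$ for exactly one $w\in\Wa(\mu)$.
In particular restriction is injective.

Suppose that distinct chambers $uC$ and $vC$ share a face of codimension one,
contained in $\gamma^\perp$. For $\xi$ in this face, $u^{-1}\xi$ and
$v^{-1}\xi$ are dominant, hence equal by (A2). So $vu^{-1}$ is a nontrivial
isometry of $E^\mu$ fixing $\gamma^\perp$ pointwise, and must be $s_\gamma$.
Every hyperplane of the arrangement contains such a face, so all the
$s_\gamma$ come from $\Wa(\mu)$.

Finally, given $w\in\Wa(\mu)$, choose a chain of adjacent chambers
$w_0C,\dots,w_nC$ with $w_0=1$ and $w_n=w$. By the last paragraph each
$w_{r-1}^{-1}w_r$ is the reflection in a wall of $C$, hence in the
restriction of a simple root. Their product $w$ thus restricts to an element
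of $\Wc$.
\end{proof}

We identify the two groups, and set
\begin{align}
\Wa'&=\{w\in\Wc\mid w^{-1}\beta\text{ is positive for all }
\beta\in\Dap_\fa\},\label{Wprime}\\
\M&=\{\xi\in\Wa_\s(\Lambda+\rhat)\cap E^\mu\mid(\xi,\beta)>0
\text{ for all }\beta\in\Dap_\fa\}.\notag
\end{align}

\begin{cor}\label{index}
If $\Lambda+\rhat$ vanishes on $\h_\p$, then $w\mapsto w(\Lambda+\rhat)$ is a
bijection $\Wa'\to\M$. Otherwise $\M$ is empty.
\end{cor}
\begin{proof}
Apply Lemma~\ref{fixed} to $\Lambda+\rhat$, and note that
$(w(\Lambda+\rhat),\beta)=(\Lambda+\rhat,w^{-1}\beta)$ has the sign of
$w^{-1}\beta$. Injectivity follows from (A2).
\end{proof}

\begin{rem}
The set \eqref{Wprime} is the one defined in \cite[(4.3)]{KMP2}. There the
condition is imposed on the real roots only, each rescaled by a positive
factor. This makes no difference, since $w$ fixes $\delta$.

It is also the set of shortest representatives of the cosets $\Wa_\fa w$,
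although we do not need this. The Weyl group $\Wa_\fa$ of $\La(\fa,\s)$ lies
in $\Wc$ by Proposition~\ref{fold}. If $\beta\in\Dap_\fa$ and $w^{-1}\beta$
is negative, then $\beta^\perp$ separates $C$ from $wC$, so $s_\beta w$ is
shorter than $w$ \cite[Ch.~V, \S3]{B}. Thus a shortest element of a coset
lies in $\Wa'$. A coset meets $\Wa'$ only once, because the orbit
$\Wa_\fa w\rhat$ meets the dominant chamber of $\Wa_\fa$ only once.
\end{rem}

\section{Main result}\label{result}
We first observe that $D$ needs no normal ordering. For each $\ha^\mu$-weight
$\gamma$ of $L(\p,\s)$ choose a basis $B_\gamma$ of the weight space, and let
$\{z^*\mid z\in B_\gamma\}$ be the dual basis, of weight $-\gamma$. With
brackets taken in the loop algebra $L(\g,\s)$, put
$$Q_\gamma=\sum_{z\in B_\gamma}z\otimes\psi(z^*),\qquad
\Gamma_{\alpha\beta\gamma}=
\sum_{x\in B_\alpha,\,y\in B_\beta,\,z\in B_\gamma}
([x,y],z)\;1\otimes\psi(x^*)\psi(y^*)\psi(z^*),$$
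where in the second formula $\alpha+\beta+\gamma=0$.

\begin{lemma}\label{modes}
The operator $\Gamma_{\alpha\beta\gamma}$ is symmetric in its three indices,
and
\begin{equation}\label{D}
D=\sum_\gamma Q_\gamma-\frac16\sum_{\alpha+\beta+\gamma=0}
\Gamma_{\alpha\beta\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
Let $c_\alpha=\sum_{x\in B_\alpha}[x,x^*]\in\h_0$; it does not depend on the
basis. The analogous sum for $\g$ is fixed by $\mu$, because $\mu$ preserves
the form and each $\ha^\mu$-weight space of $L(\g,\s)$. The analogous sum for
$\fa$ lies in $\h_0\cap\fa$. Both are in $\h_0^\mu$, hence so is their
difference $c_\alpha$. Thus $c_\alpha$ is orthogonal to $\p$.

Now contract two Clifford factors of $\Gamma_{\alpha\beta\gamma}$, say the
first two; that is, replace their product by their anticommutator. The result
is zero unless $\beta=-\alpha$, and in that case it is
$\sum_{z\in B_0}(c_\alpha,z)\,1\otimes\psi(z^*)=0$. So the Clifford factors
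may be permuted as if they anticommuted. Since $([x,y],z)$ is alternating,
$\Gamma_{\alpha\beta\gamma}$ is symmetric.

By the rule for normally ordered products in a twisted module
\cite[Section 3]{KMP1}, the zero mode of \eqref{field} is obtained from the
right side of \eqref{D} by reordering Clifford factors according to their
degrees in $t$, and adding contractions whose coefficients depend only on the
$\s$-eigenvalues. We have just seen that neither operation has any effect.
Placing the factor of highest degree on the right also shows that only
finitely many terms of \eqref{D} act nontrivially on a given vector.
\end{proof}

Next we list the weights of $X$. By \eqref{split}, $\na$ has a basis
$\{z_i\}_{i\in I}$ of $\ha^\mu$-weight vectors, with $I=I_\fa\sqcup I_\p$,
whose two parts are bases of $\na_\fa$ and $\na_\p$. Their weights $\gamma_i$
are the restrictions of the positive roots, counted with multiplicity. For
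$i\in I_\p$ let $z^i\in L(\p,\s)$ be the dual vector of weight $-\gamma_i$.
Let $S\subset F^\s(\p)$ be the subspace generated from the class of $1$ by
$\psi(\h_\p)$; its dimension is $2^{\dim\h_\p-\dim\h_\p^+}=m$. Then
$$F^\s(\p)=\bigoplus_{A\subset I_\p\text{ finite}}F_A,\qquad
F_A=\Bigl(\prod_{i\in A}\psi(z^i)\Bigr)S,\qquad\dim F_A=m.$$
By (D1), $X[\xi]$ is the direct sum of the spaces
$L(\Lambda)_\tau\otimes F_A$ for which
\begin{equation}\label{weight}
\xi=\res\tau+\rhat-\sum_{i\in A}\gamma_i .
\end{equation}
For $\xi\in E^\mu$ put $I(\xi)=\{i\in I\mid(\gamma_i,\xi)<0\}$.

\begin{prop}\label{norm}
If $X[\xi]\ne0$, then $\|\xi\|^2\le\|\Lambda+\rhat\|^2$, and equality implies
$\xi\in\M$. Conversely, if $\xi=w(\Lambda+\rhat)\in\M$, then
$$X[\xi]=L(\Lambda)_{w\Lambda}\otimes F_{I(\xi)},$$
a space of dimension $m$.
\end{prop}
\begin{proof}
Let $\xi$ be given by \eqref{weight}, with $\tau$ a weight of $L(\Lambda)$.
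Its level $k+g$ is positive, so there is $w\in\Wa_\s$ with $w^{-1}\xi$
dominant. Then $(\alpha,\xi)\le0$ for $\alpha\in N(w)$, and
$(\alpha,\xi)\ge0$ for the other positive roots. By (A3), $I(\xi)$ is finite
and
$$(\rhat-w\rhat,\xi)=\sum_{i\in I(\xi)}(\gamma_i,\xi).$$
Put $\lambda=w(\Lambda+\rhat)$. Since $(\res\tau,\xi)=(\tau,\xi)$, formula
\eqref{weight} gives
$$(\lambda-\xi,\xi)=(w\Lambda-\tau,\xi)+\sum_{i\in A}(\gamma_i,\xi)
-\sum_{i\in I(\xi)}(\gamma_i,\xi).$$
Substitute this in
$\|\lambda\|^2-\|\xi\|^2=\|\lambda-\xi\|^2+2(\lambda-\xi,\xi)$. Writing
$\triangle$ for symmetric difference, we obtain
\begin{equation}\label{key}
\|\Lambda+\rhat\|^2-\|\xi\|^2=\|\lambda-\xi\|^2
+2(\Lambda-w^{-1}\tau,\,w^{-1}\xi)
+2\!\!\sum_{i\in A\triangle I(\xi)}\!\!|(\gamma_i,\xi)|.
\end{equation}
The first term on the right is nonnegative because $\lambda-\xi$ has level
zero. The second is nonnegative because $w^{-1}\tau$ is a weight of
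$L(\Lambda)$, so that $\Lambda-w^{-1}\tau$ is a sum of positive roots. This
proves the inequality.

Suppose that all three terms vanish. The first gives $\lambda-\xi=c\delta$,
and then $0=\|\lambda\|^2-\|\xi\|^2=2c(k+g)$. So $\xi=w(\Lambda+\rhat)$. In
particular $\xi$ is regular and determines $w$. The second term now gives
$\tau=w\Lambda$, and the third gives $A=I(\xi)$. As $A\subset I_\p$, no index
of $I_\fa$ lies in $I(\xi)$, which means that $\xi\in\M$.

Conversely, let $\xi=w(\Lambda+\rhat)\in\M$. Then $I(\xi)\subset I_\p$, and
the $\gamma_i$ with $i\in I(\xi)$ are the restrictions of the roots in
$N(w)$. Their sum is $\res(\rhat-w\rhat)$, so the pair
$(\tau,A)=(w\Lambda,I(\xi))$ satisfies \eqref{weight}. By the previous
paragraph no other pair does. Finally $\dim L(\Lambda)_{w\Lambda}=1$ by (A1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi\in\M$, and let $\gamma\in E^\mu$ have level zero. If
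$(\gamma,\xi)>0$, then $\|\xi+\gamma\|^2>\|\xi\|^2=\|\Lambda+\rhat\|^2$. So
Proposition~\ref{norm} gives
\begin{equation}\label{vanish}
X[\xi+\gamma]=0\qquad\text{whenever }(\gamma,\xi)>0 .
\end{equation}

\smallskip\noindent
{\it 1. For $\xi=w(\Lambda+\rhat)\in\M$, both $\na_\fa$ and $D$ kill
$X[\xi]$.}
For $\na_\fa$ this is immediate from \eqref{vanish}. Consider a term of
\eqref{D} other than $Q_0$ and $\Gamma_{000}$. The weights of its factors add
up to zero and are not all zero. Since $\xi$ is regular, one of them pairs
positively with $\xi$. We may let that factor act first: the two factors in
$Q_\gamma$ commute, and $\Gamma_{\alpha\beta\gamma}$ is symmetric. So the
term kills $X[\xi]$ by \eqref{vanish}. Next, $\Gamma_{000}=0$ because $\h_\p$
is abelian. Lastly, $w\Lambda\in E^\mu$ by Lemma~\ref{fixed}, so $\h_\p$
kills $L(\Lambda)_{w\Lambda}$ and $Q_0$ kills $X[\xi]$.

\smallskip\noindent
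{\it 2. The spaces $X[\xi]$, $\xi\in\M$, generate $\Ker D$.}
Let $Y$ be the $\La(\fa,\s)$-submodule they generate. By step 1,
$Y\subset\Ker D$. The submodule $\Ker D$ is the sum of its weight spaces, so
take $0\ne v\in X[\xi]\cap\Ker D$, with $\xi$ arbitrary. We show that
$v\in Y$ by induction on $(\Lambda+\rhat-\xi,\rhat)$. By \eqref{weight} this
is a nonnegative integral combination of the finitely many positive numbers
$(\alpha,\rhat)$, $\alpha$ simple, so the induction is legitimate. If
$\xi\in\M$ there is nothing to prove. Otherwise Proposition~\ref{norm} and
\eqref{square} give
$$v=\frac{2}{\|\Lambda+\rhat\|^2-\|\xi\|^2}\sum_iy^i(y_iv).$$
Each $y_iv$ lies in $X[\xi+\beta]\cap\Ker D$ for some $\beta\in\Dap_\fa$,
hence in $Y$ by induction. So $v\in Y$.

\smallskip\noindent
{\it 3. For $\xi\in\M$, each nonzero $v\in X[\xi]$ generates an irreducible
module.}
By step 1, $v$ generates a highest weight submodule of $\Ker D$. A nonzero
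proper submodule of it would contain a nonzero vector killed by $\na_\fa$ and
lying in some $X[\xi']$, where $\gamma=\xi-\xi'$ is a nonempty sum of
elements of $\Dap_\fa$. By \eqref{square},
$\|\xi'\|^2=\|\Lambda+\rhat\|^2$, so $\xi'\in\M$ and $(\gamma,\xi')>0$. Then
\eqref{vanish}, applied to $\xi'$, gives $X[\xi]=0$, a contradiction.

\smallskip
By steps 2 and 3, $\Ker D$ is a sum, hence a direct sum, of irreducible
modules $V(\varphi_\fa^*(\xi)-\rhat_{\fa\,\s})$ with $\xi\in\M$. The
multiplicity of such a module is the dimension of the space of vectors in
$X[\xi]\cap\Ker D$ killed by $\na_\fa$. By step 1 this is $\dim X[\xi]=m$.
Corollary~\ref{index} now gives both assertions of the theorem.
\end{proof}

\begin{rem}
Step 2 applies word for word to $\Ker D^2$, so $\Ker D=\Ker D^2$. This
equality is usually derived from a compact real form of $\g$ compatible with
$\fa$, but under the present hypotheses there need not be one. For example,
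let $\s$ be the flip of $\g=\mathfrak{sl}_3\oplus\mathfrak{sl}_3$, let
$\mu=1$, and let $\h_0$ consist of the pairs $(x,x)$ with $x$ diagonal. Take
$\fa=\h_0\oplus\C(h,-h)$, where $h$ is a nonisotropic diagonal matrix not
proportional to a real one. The proof covers such cases. It also does not
need $\mu$ to be transitive on the components of the Dynkin diagram of
$\La(\g,\s)$, an assumption made for convenience in \cite[Section 4]{KMP2}.
\end{rem}

\end{document}
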